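\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\title{The blocks of the Schur power matrix and the permanent of a real positive semidefinite matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine by how much an irreducible block of the Schur power matrix can exceed the permanent. For every fixed non-empty partition $\mu$, the largest ratio for the block $(n-|\mu|,\mu)$ is asymptotic to $\frac12(\log n)^{|\mu|}$ over real positive semidefinite matrices, and to $(\log n)^{|\mu|}$ over complex ones. We also find the least real rank in which the ratio is unbounded. In particular, the Bapat--Sunder eigenvalue conjecture fails for real matrices of rank three, by an asymptotically optimal factor.
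\end{abstract}

\noindent
Keywords: permanent, Schur power matrix, permanent-on-top conjecture, Bapat--Sunder conjecture, Fock space, Jensen's formula

\tableofcontents

\section{Introduction}

Three objects attached to a positive semidefinite $n\times n$ matrix $A=(a_{ij})$ are compared in this paper:
\begin{itemize}
\item[(i)] its permanent,
\item[(ii)] the Bapat--Sunder matrix $F(A)=\bigl(a_{ij}\per A(i|j)\bigr)$, where $A(i|j)$ is $A$ without row $i$ and column $j$,
\item[(iii)] the Schur power matrix $S(A)=\bigl(\prod_i a_{\sigma(i)\tau(i)}\bigr)_{\sigma,\tau\in S_n}$.
\end{itemize}
The matrix (iii) splits into blocks labeled by the partitions $\lambda$ of $n$. The block $(n)$ is (i), and the blocks $(n)$ and $(n-1,1)$ together make up (ii). Let $b_\lambda(A)$ be the largest eigenvalue of the block $\lambda$. We assume that $A$ has a positive diagonal, so that $\per A>0$, and put
$$
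R_\lambda(A)=\frac{b_\lambda(A)}{\per A}\,.
$$

The permanent-on-top conjecture of Soules \cite{Soules} asserted that $R_\lambda\le1$ for all $\lambda$. The case $\lambda=(n-1,1)$ is the eigenvalue conjecture of Bapat and Sunder \cite{BS}. For complex matrices the first was disproved by Shchesnovich \cite{Shch} and the second by Drury \cite{Drury18}. Drury also found a real counterexample to the first \cite{Drury17}, and Chalmers has recently found one to the second \cite{Chalmers}. By contrast, the \emph{average} eigenvalue of a block never exceeds the permanent, according to Sra's preprint \cite{Sra} on Lieb's conjecture. Surveys of the subject are \cite{Zhang,Wanless}.

Two questions are left open in \cite{Chalmers}. Which other blocks can exceed the permanent when $A$ is real? What is the least rank of a real counterexample to the eigenvalue conjecture? We answer the first for all diagrams with a long first row, and we find the exact asymptotic size of the excess. For the second we show that rank three suffices.

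Let $\mu$ be a non-empty partition with $r=|\mu|$ boxes and $\ell$ rows, and write $\mu[n]=(n-r,\mu)$. Our results are as follows.

\begin{itemize}
\item For every $n$ and every $\lambda=\mu[n]$,
\begin{equation}\label{upper}
\begin{array}{ll}
R_\lambda(A)\le(\log n+11)^r & \mbox{for complex $A$},\\[4pt]
R_\lambda(A)\le\frac12(\log n+5)(\log n+11)^{r-1} & \mbox{for real $A$}.
\end{array}
\end{equation}
\item For fixed $\mu$ both bounds are asymptotically attained (Theorem \ref{main}):
\begin{center}
\begin{tabular}{ccc}
 & \bf Real & \bf Complex\\[6pt]
{\it largest value of $R_{\mu[n]}$} & $\bigl(\frac12+o(1)\bigr)(\log n)^r$ & $\bigl(1+o(1)\bigr)(\log n)^r$\\[4pt]
{\it a rank that attains it} & $\ell+2$ & $\ell+1$
\end{tabular}
\end{center}
\item The least real rank in which $R_{\mu[n]}$ is unbounded is $\max(3,\ell+1)$. For $\ell\ge2$ and large $n$ this is also the least real rank in which $R_{\mu[n]}$ can exceed $1$ (Theorem \ref{rank}).
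\item There is an absolute constant $n_0$ such that every block with at least two rows and $\lambda_1\ge n_0$ exceeds the permanent for some real matrix (Corollary \ref{wide}).
\end{itemize}

Our answers are incomplete in two respects. We do not treat diagrams with $\lambda_1<n_0$. For real matrices of rank two we prove that $R_{\mu[n]}$ is bounded, but not that it is at most $1$.

The upper bounds rest on a Hardy-type inequality in the Fock space, which we derive from Jensen's formula, and on a theorem of Lieb \cite{Lieb}. The examples are made of rings of vectors whose phases are roots of unity. Single rings of complex vectors were used in the study of boson bunching by Seron, Novo and Cerf \cite{SNC}, who built on an example of Drury. Here the rings are real and occupy many scales at once, which produces the logarithm.

\section{The Schur power matrix and products of linear forms}

Write $a_{ij}=\langle v_i,v_j\rangle$ with non-zero $v_i\in\CC^d$, the inner product being linear in the second argument. If $A$ is real we take $v_i\in\RR^d$. We may always take $d$ equal to the rank of $A$.

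Put $v_\sigma=v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}$ and define $T:\CC[S_n]\to(\CC^d)^{\otimes n}$ by $T\sigma=v_\sigma$. Then $S(A)=T^*T$, and $T$ intertwines right translations with permutations of the tensor factors. Let $H_\lambda\subset(\CC^d)^{\otimes n}$ be the isotypic component of type $\lambda$. Since $T^*T$ and $TT^*$ have the same non-zero eigenvalues on the components of type $\lambda$,
\begin{equation}\label{blambda}
b_\lambda(A)=\max_{\xi\in H_\lambda,\ \|\xi\|\le1}\ \sum_{\sigma\in S_n}|\langle\xi,v_\sigma\rangle|^2 .
\end{equation}
Equivalently, $b_\lambda(A)$ is the largest eigenvalue of $\sum_\sigma\bigl(\prod_i a_{i\sigma(i)}\bigr)\pi_\lambda(\sigma)$, where $\pi_\lambda$ is the irreducible representation. The block vanishes when $\lambda$ has more than $d$ rows.

We use the Fock norm on polynomials,
$$
\|Q\|^2=\int_{\CC^d}|Q|^2\,d\gamma,\qquad d\gamma=\pi^{-d}e^{-|z|^2}d^{2d}z .
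$$
The monomials are orthogonal, and $\|z_1^{m_1}\cdots z_d^{m_d}\|^2=m_1!\cdots m_d!$. To $v_a$ we attach the linear form $L_a(z)=\sum_i(v_a)_iz_i$. For an ordered tuple $I=(i_1,\dots,i_r)$ of distinct indices we put
$$
P=\prod_{a=1}^nL_a,\qquad P_I=\prod_{a\notin I}L_a,\qquad v_I=v_{i_1}\otimes\dots\otimes v_{i_r}.
$$
Polynomials of degree $m$ are identified isometrically with symmetric tensors: a product of $m$ forms corresponds to $\sqrt{m!}$ times the symmetrization of the product of their vectors. Inner products of such products are permanents \cite{MN}. In particular,
\begin{equation}\label{gram}
\|P\|^2=\per A,\qquad F(A)_{ab}=\langle v_a\otimes P_a,\,v_b\otimes P_b\rangle .
\end{equation}

\begin{lemma}\label{bessel}
Let $\lambda_1=n-r$. There is a unit vector $\xi\in(\CC^d)^{\otimes r}\otimes{\rm Sym}^{n-r}\CC^d$ such that
$$
b_\lambda(A)\le\sum_I|\langle\xi,\,v_I\otimes P_I\rangle|^2 ,
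$$
where $I$ runs over the ordered $r$-tuples of distinct indices.
\end{lemma}

\pf We may assume $b_\lambda(A)>0$. The top eigenspace of $TT^*$ in $H_\lambda$ contains a copy of $\pi_\lambda$. By Young's rule this copy contains a unit vector $\xi$ that is symmetric in the last $n-r$ factors. In (\ref{blambda}), group the permutations according to $I=(\sigma(1),\dots,\sigma(r))$. Each group has $(n-r)!$ equal terms, whose sum is $|\langle\xi,v_I\otimes P_I\rangle|^2$. Q.E.D.

\section{Upper bounds}

\subsection{A Hardy-type inequality}

\begin{lemma}\label{hardy}
Let $Q\ne0$ be a polynomial in one variable of degree at most $n$, with zeros $z_j$ listed with multiplicity. Then
$$
\sum_j\int_{\CC}\frac{|Q(z)|^2}{|z-z_j|^2}\,d\gamma\le(\log n+11)\int_{\CC}|Q|^2\,d\gamma .
$$
\end{lemma}

\pf Let $\rho$ be the probability density proportional to $|Q(z)|^2e^{-|z|^2}$, let $\EE$ denote expectation with respect to it, and put $D_j=|z-z_j|^2$. For $s>0$, Jensen's formula gives
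$$
\frac1{2\pi}\int_0^{2\pi}\log\frac{\rho(z+\sqrt s\,e^{i\theta})}{\rho(z)}\,d\theta=\sum_j\log_+\frac s{D_j}-s .
$$
For any fixed $w$, concavity of the logarithm gives $\EE\log\bigl(\rho(z+w)/\rho(z)\bigr)\le\log\int\rho=0$. Therefore
\begin{equation}\label{count}
m(s):=\EE\sum_j\log_+\frac s{D_j}\le s .
\end{equation}
There are at most $n$ zeros, so we also have $m(s)\le n+n\log(s/n)$ for $s\ge n$.

If $D\ge1$, then $1/D=\int_1^\infty\log_+(s/D)\,s^{-2}ds$. Hence the distant zeros contribute
$$
\EE\sum_{j:\,D_j\ge1}\frac1{D_j}\le\int_1^\infty\frac{m(s)}{s^2}\,ds\le\log n+2 .
$$

Now consider the nearby zeros. We can write $\rho(z_j+w)=|w|^2|h(w)|^2e^{-|w|^2}$ with an entire function $h$. For every $k\ge0$,
$$
\int_0^1t^ke^{-t}dt\le3\int_0^1t^{k+1}e^{-t}dt ,
$$
because the mean of $t$ for the weight $t^ke^{-t}$ on $[0,1]$ increases with $k$ and equals $(e-2)/(e-1)>1/3$ at $k=0$. Expanding $h$ in a power series, we get $\EE\bigl[D_j^{-1};\,D_j<1\bigr]\le3\,{\rm Prob}(D_j<1)$. By (\ref{count}) with $s=e$, the sum of these probabilities over $j$ is at most $e$. Since $2+3e<11$, the lemma follows. Q.E.D.

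\medskip

Introduce the positive operators
$$
\Gamma_r=\sum_{I=(i_1,\dots,i_r)}\|P_I\|^2\,v_Iv_I^*\quad\mbox{on }(\CC^d)^{\otimes r},\qquad \Gamma_0=\per A .
$$

\begin{cor}\label{gamma}
$\|\Gamma_r\|\le(\log n+11)^r\per A$.
\end{cor}

\pf Let $r=1$ and take a unit vector $w$. After a unitary change of coordinates, $w$ is the first basis vector, and
$$
\langle w,\Gamma_1w\rangle=\sum_a\int|\partial_1L_a|^2\,|P_a|^2\,d\gamma .
$$
Fix $z_2,\dots,z_d$ and regard $P$ as a polynomial $Q$ in $z_1$. The sum of the integrands is $|Q|^2\sum_j|z_1-\zeta_j|^{-2}$, where $\zeta_j$ are the zeros of $Q$. Lemma \ref{hardy} gives the claim for $r=1$.

For general $r$, fix the first $r-1$ indices and apply the case $r=1$ to the remaining vectors. This yields the operator inequality $\Gamma_r\le(\log n+11)\,\Gamma_{r-1}\otimes1$, and we conclude by induction. Q.E.D.

\subsection{The factor $1/2$ for real matrices}

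We need the following theorem of Lieb \cite{Lieb}. Let $A$ be positive semidefinite and $J\subset\{1,\dots,n\}$. Multiply the principal submatrix on $J$ by a variable $t$. Then the permanent of the resulting matrix is a polynomial $\sum_{k=0}^{|J|}c_kt^k$ with all $c_k\ge0$. Differentiation at $t=1$ gives
\begin{equation}\label{cut}
\sum_{a,b\in J}F(A)_{ab}=\sum_kkc_k\le|J|\per A .
\end{equation}
Thus the Bapat--Sunder inequality does hold on indicator vectors (cf.\ Pate \cite{Pate}).

\begin{lemma}\label{half}
If $A$ is real, then $\|F(A)\|\le\frac12(\log n+5)\per A$.
\end{lemma}

\pf By (\ref{gram}), $F(A)$ is real and positive semidefinite. Hence $|x|_F=(x^{\sf t}F(A)x/\per A)^{1/2}$ is a seminorm on $\RR^n$. Let $x\ge0$, with entries arranged as $x_1\ge\dots\ge x_n\ge x_{n+1}=0$. Write $x$ as a non-negative combination of the indicator vectors of the sets $\{1,\dots,k\}$. From (\ref{cut}) and the Cauchy--Schwarz inequality we obtain
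$$
|x|_F\le\sum_k(x_k-x_{k+1})\sqrt k=\sum_kx_k\bigl(\sqrt k-\sqrt{k-1}\bigr)\le\sqrt{h_n}\,|x| ,
$$
where
$$
h_n=\sum_{k=1}^n\bigl(\sqrt k-\sqrt{k-1}\bigr)^2\le1+\frac14\sum_{k=1}^{n-1}\frac1k\le\frac{\log n+5}4\,.
$$
A general real vector is $x=x^+-x^-$ with $x^\pm\ge0$ and $|x^+|+|x^-|\le\sqrt2\,|x|$. So $|x|_F^2\le2h_n|x|^2$. Q.E.D.

\subsection{The higher blocks}

We can now prove (\ref{upper}). Take $\xi$ from Lemma \ref{bessel}. For a tuple $I$ of length at most $r$, let $\xi_I$ be the partial inner product of $\xi$ with $v_I$ in the first factors. The Cauchy--Schwarz inequality gives
\begin{equation}\label{bgamma}
b_\lambda(A)\le\sum_I\|P_I\|^2\|\xi_I\|^2=\langle\xi,(\Gamma_r\otimes1)\xi\rangle\le\|\Gamma_r\| .
\end{equation}
With Corollary \ref{gamma}, this is the complex bound.

If $A$ is real, we treat the last index separately. Write $I=(I',a)$ and fix $I'$. By (\ref{gram}), the Gram matrix of the vectors $v_a\otimes P_{(I',a)}$ is the Bapat--Sunder matrix of the principal submatrix complementary to $I'$. That submatrix has permanent $\|P_{I'}\|^2$, so Lemma \ref{half} gives
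$$
\sum_{a\notin I'}|\langle\xi_{I'},\,v_a\otimes P_{(I',a)}\rangle|^2\le\frac{\log n+5}2\,\|P_{I'}\|^2\|\xi_{I'}\|^2 .
$$
Summing over $I'$, we get $b_\lambda(A)\le\frac12(\log n+5)\|\Gamma_{r-1}\|$. This proves the real bound.

\subsection{Real matrices of rank two}

In real rank two the logarithm disappears.

\begin{lemma}\label{two}
If $A$ is real of rank at most two and $\lambda_1=n-r$, then $R_\lambda(A)\le6^r$.
\end{lemma}

\pf It suffices to prove $\tr\Gamma_1\le6\per A$ for all such matrices. Indeed, the induction in Corollary \ref{gamma} then gives $\|\Gamma_r\|\le6^r\per A$, and (\ref{bgamma}) applies. We may assume that the $v_a$ are unit vectors.

In the orthonormal coordinates $x,y=(z_1\pm iz_2)/\sqrt2$ we have $L_a=(\omega_ax+\bar\omega_ay)/\sqrt2$ with $|\omega_a|=1$. Hence $P=\sum_jc_jx^jy^{n-j}$ with $|c_j|=|c_{n-j}|$. Put $X=|x|^2$, $Y=|y|^2$ and
$$
{\cal D}=x\partial_x+\bar x\partial_{\bar x}-y\partial_y-\bar y\partial_{\bar y}.
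$$
Then ${\cal D}|L_a|^2=X-Y$, and therefore ${\cal D}|P|^2=(X-Y)\sum_a|P_a|^2$. Average this identity over the phases of $x$ and $y$, and pair the terms $j$ and $n-j$. With $l=n-j$ and $k=2j-n$, the average of $\sum_a|P_a|^2$ is
$$
\sum_{j>n/2}2k\,|c_j|^2\,\frac{X^{l+k}Y^l-X^lY^{l+k}}{X-Y}\,.
$$
Integrating against $e^{-X-Y}dX\,dY$, we find
$$
\tr\Gamma_1=\sum_{j>n/2}2|c_j|^2\,k\sum_{i=0}^{k-1}(l+i)!\,(l+k-1-i)!\,.
$$
On the other hand, $\per A\ge\sum_{j>n/2}2|c_j|^2\,l!\,(l+k)!$. The two sums are compared term by term in Appendix \ref{appB}. Q.E.D.

\section{Rings of real vectors}

\subsection{The construction}

Fix an integer $s\ge1$ and a number $0<\delta<1/2$. Throughout this section $n\to\infty$ with $s$, $\delta$ and $\mu$ fixed.

We use orthonormal coordinates $x,y,z_1,\dots,z_s$ on $\CC^{s+2}$, chosen so that real vectors correspond to the forms $cx+\bar cy+\sum_iu_iz_i$ with real $u_i$. As above, $x$ and $y$ are the circular coordinates in a real plane. The \emph{ring} of size $p$ and height $u\ge0$ in the direction $i$ consists of the $p$ forms
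\begin{equation}\label{ring}
\omega^jx+\omega^{-j}y+uz_i,\qquad\omega=e^{2\pi\sqrt{-1}/p},\quad j=0,\dots,p-1 .
\end{equation}
Let $k$ run over the integers with
$$
k_0=\lceil\log\log n\rceil\le k\le k_1=\Bigl\lfloor\frac{(1-\delta)\log n}{\log(1+\delta)}\Bigr\rfloor ,
$$
and put
$$
p_k=\lceil(1+\delta)^k\rceil,\qquad q_k=p_{k_0}+\dots+p_k,\qquad u_k=(1-\delta)^2\sqrt{n/q_k}\,.
$$
Note that $q:=q_{k_1}=O(n^{1-\delta})$.

For every direction $i$ and every $k$, take the ring of size $p_k$ and height $u_k$. Add one \emph{base ring} of size $M=n-sq$ and height $0$. Let $A_n$ be the Gram matrix of these $n$ vectors. It is real and has rank at most $s+2$.

The quantity that governs the blocks is
$$
\Lambda=\frac1n\sum_kp_ku_k^2=(1-\delta)^4\sum_k\frac{p_k}{q_k}\,.
$$
We have $q_k\le(1+\delta)^{k+1}/\delta+k$, so $p_k/q_k\ge(1-o(1))\,\delta/(1+\delta)$ uniformly in $k$. Since $\log(1+\delta)\le\delta$ and $1/(1+\delta)>1-\delta$, it follows that
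\begin{equation}\label{Lambda}
\Lambda\ge(1-\delta)^6\log n\qquad\mbox{for large }n .
\end{equation}

The heights are just small enough for the product $P$ to be dominated by its terms in $x^n$ and $y^n$, whose coefficients have modulus one.

\begin{lemma}\label{norm}
$\per A_n\le(2+o(1))\,n!$.
\end{lemma}

The proof is given in Appendix \ref{appA}.

\subsection{A test vector for the block $\mu[n]$}

\begin{lemma}\label{test}
Suppose that $\ell\le s+1$, and put $e_s=\mu_1+\dots+\mu_s$, with $\mu_i=0$ for $i>\ell$. Then
$$
b_{\mu[n]}(A_n)\ge(1-o(1))\,n!\,\Lambda^{e_s}.
$$
\end{lemma}

\pf Let $f_0,f_1,\dots,f_s,f_{s+1}$ be the orthonormal vectors corresponding to the forms $x,z_1,\dots,z_s,y$, in this order. Define functions on $\{1,\dots,n\}$ by
$$
g_i(a)=\langle f_i,v_a\rangle/\langle f_0,v_a\rangle .
$$
The denominators have modulus one. On the ring (\ref{ring}) we have $g_0=1$, $g_i=u\omega^{-j}$ and $g_{s+1}=\omega^{-2j}$, and the other functions vanish. For large $n$ every ring has size at least $3$, so the $g_i$ are mutually orthogonal in $\CC^n$. Their norms are
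$$
\|g_0\|^2=\|g_{s+1}\|^2=n,\qquad\|g_i\|^2=n\Lambda\quad(1\le i\le s).
$$
Since $u_k^2\le n$ and $\Lambda\to\infty$,
\begin{equation}\label{spread}
\max_{i,a}\,|g_i(a)|^2/\|g_i\|^2=o(1).
\end{equation}

Let $h_c$ be the height of column $c$ of the diagram $\mu[n]$, and put
$$
\xi=\bigotimes_c\ \sum_{\pi}{\rm sgn}(\pi)\,f_{\pi(0)}\otimes\dots\otimes f_{\pi(h_c-1)},
$$
where $\pi$ runs over the permutations of $\{0,\dots,h_c-1\}$. This is a highest weight vector of weight $\mu[n]$ for $GL(s+2)$, so $\xi\in H_{\mu[n]}$ by Schur--Weyl duality. Its squared norm is $\prod_ch_c!$.

Only the first $\mu_1$ columns have height greater than one. Together they contain $m=r+\mu_1$ boxes. If a permutation $\sigma$ places the ordered tuple $I_c$ in column $c$, then
$$
|\langle\xi,v_\sigma\rangle|^2=\prod_{c=1}^{\mu_1}\Delta_c(I_c),\qquad
\Delta_c(I)=\Bigl|\det\bigl(g_i(a)\bigr)_{0\le i<h_c,\ a\in I}\Bigr|^2 .
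$$
Every choice of pairwise disjoint tuples $I_1,\dots,I_{\mu_1}$ arises from $(n-m)!$ permutations.

By the Cauchy--Binet formula,
$$
\sum_I\Delta_c(I)=h_c!\prod_{i<h_c}\|g_i\|^2 .
$$
Choose the tuples $I_c$ independently, with probabilities proportional to $\Delta_c$. The same formula, applied with the index $a$ deleted, shows that
$$
{\rm Prob}(a\in I_c)=\sum_{i<h_c}|g_i(a)|^2/\|g_i\|^2 .
$$
This is $o(1)$ uniformly in $a$, by (\ref{spread}). The number and the lengths of the tuples are bounded, so they are pairwise disjoint with probability $1-o(1)$. Hence
$$
\frac1{\|\xi\|^2}\sum_\sigma|\langle\xi,v_\sigma\rangle|^2=(1-o(1))\,(n-m)!\prod_{c=1}^{\mu_1}\ \prod_{i<h_c}\|g_i\|^2=(1-o(1))\,(n-m)!\,n^m\Lambda^{e_s}.
$$
As $(n-m)!\,n^m\ge n!$, the lemma follows from (\ref{blambda}). Q.E.D.

\medskip

\noindent{\bf Remark.} To obtain complex examples, delete the term $\omega^{-j}y$ from (\ref{ring}). The rank is then at most $s+1$, and the permanent is at most $(1+o(1))\,n!$; see the end of Appendix \ref{appA}. For $\ell\le s$ the proof of Lemma \ref{test} does not use $f_{s+1}$ and applies unchanged. The factor $2$ in Lemma \ref{norm} is the cost of reality: the term in $x^n$ is accompanied by its conjugate, the term in $y^n$.

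\section{The blocks that exceed the permanent}

\begin{theorem}\label{main}
Let $\mu$ be a fixed non-empty partition with $r$ boxes and $\ell$ rows. As $n\to\infty$,
$$
\sup_{A\ {\rm real}}R_{\mu[n]}(A)=\Bigl(\frac12+o(1)\Bigr)(\log n)^r,\qquad
\sup_{A\ {\rm complex}}R_{\mu[n]}(A)=\bigl(1+o(1)\bigr)(\log n)^r .
$$
The same formulas hold when the rank of $A$ is restricted to be at most $\ell+2$ in the real case and at most $\ell+1$ in the complex case.
\end{theorem}

\pf The upper bounds are (\ref{upper}). For the real lower bound take $s=\ell$, so that $e_s=r$. Lemmas \ref{norm} and \ref{test} and inequality (\ref{Lambda}) give
$$
R_{\mu[n]}(A_n)\ge\Bigl(\frac12-o(1)\Bigr)(1-\delta)^{6r}(\log n)^r ,
$$
and $\delta$ is arbitrary. The complex lower bound follows in the same way from the remark above. Q.E.D.

\medskip

\noindent{\bf Example.} Take $\mu=(1)$. There are real matrices of rank three for which the largest eigenvalue of $F(A)$ is $(\frac12-o(1))\log n\cdot\per A$. By Lemma \ref{half}, no real matrix of any rank does asymptotically better.

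\begin{theorem}\label{rank}
The least $d$ such that $R_{\mu[n]}$ is unbounded, as $n\to\infty$, on real matrices of rank at most $d$ is $d=\max(3,\ell+1)$. If $\ell\ge2$ and $n$ is large, then $\ell+1$ is also the least rank of a real matrix with $R_{\mu[n]}>1$.
\end{theorem}

\pf For $\ell=1$, combine Theorem \ref{main} with Lemma \ref{two}. Let $\ell\ge2$. The diagram $\mu[n]$ has $\ell+1$ rows, so the block vanishes in rank at most $\ell$. Now take $s=\ell-1$ in the construction. The rank is at most $\ell+1$, and
$$
R_{\mu[n]}(A_n)\ge\Bigl(\frac12-o(1)\Bigr)\Lambda^{\,r-\mu_\ell}.
$$
This tends to infinity, because $r-\mu_\ell\ge1$. Q.E.D.

\begin{cor}\label{wide}
Uniformly over all partitions $\lambda$ with at least two rows,
$$
\sup_{A\ {\rm real}}R_\lambda(A)\ge\Bigl(\frac12-o(1)\Bigr)\log\lambda_1\qquad\mbox{as }\lambda_1\to\infty .
$$
In particular, there is an absolute constant $n_0$ such that every such block with $\lambda_1\ge n_0$ exceeds the permanent for some real matrix.
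\end{cor}

\pf Let $\nu\subset\lambda$ be a partition of $m$, let $B$ have order $m$, and let $A$ be the direct sum of $B$ and an identity matrix. Then $\per A=\per B$, and the block $\lambda$ of $A$ is $\sum_{\sigma\in S_m}\bigl(\prod_iB_{i\sigma(i)}\bigr)\pi_\lambda(\sigma)$. By the branching rule it contains the block $\nu$ of $B$ as a direct summand. Hence $R_\lambda(A)\ge R_\nu(B)$. Apply Theorem \ref{main} to $\nu=(\lambda_1,1)$. Q.E.D.

\section{Concluding remarks}

For diagrams with a long first row, restricting to real matrices saves no block from exceeding the permanent, apart from the block $(n)$ itself. When the remaining rows are fixed, each box below the first row contributes a factor $\log n$ to the largest possible excess. Reality reduces the total by a single factor of $2$, whatever the number of these boxes.

Two points are not settled by our arguments. The first is real rank two, where the constant $6^r$ of Lemma \ref{two} is certainly not optimal. Theorem \ref{main} shows that the least rank of a real counterexample to the eigenvalue conjecture is two or three, and Lemma \ref{two} shows that the factor $\log n$ first appears in rank three. The second is the behavior of narrow diagrams. By the proof of Corollary \ref{wide}, the diagrams whose blocks can exceed the permanent form an upper set in Young's lattice. A complete classification therefore amounts to finding the minimal elements of this set.

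\appendix

\section{Proof of Lemma \ref{norm}}\label{appA}

Since the vectors are real, $|P(x,y,z)|=|P(\bar y,\bar x,\bar z)|$. Therefore
\begin{equation}\label{halfspace}
\per A_n=2\int_{|y|\le|x|}|P|^2\,d\gamma .
\end{equation}
In this region put $t=|y/x|^{1/2}\le1$.

\paragraph{A pointwise bound.}
For the ring (\ref{ring}), choose $\alpha,\beta$ with $\alpha+\beta=uz_i/x$, $\alpha\beta=y/x$ and $|\beta|\le|\alpha|$. Then
$$
\omega^jx+\omega^{-j}y+uz_i=\omega^jx\,(1+\omega^{-j}\alpha)(1+\omega^{-j}\beta),
$$
so the product over the ring has modulus $|x|^p\,|1-(-\alpha)^p|\,|1-(-\beta)^p|$. We have $|\beta|\le t$ and
$$
|\alpha|\le\frac{u|z_i|}{|x|}+t\le\max\Bigl(\frac{u|z_i|}{(1-\delta)|x|}\,,\ \frac t\delta\Bigr).
$$
For the base ring, $|\alpha|=|\beta|=t$. Put $w_k=(1-\delta)\sqrt{n/q_k}$. Multiplying over all the rings, we get $|P|\le C(t)\,H$, where
$$
H=|x|^n\prod_{i,k}\Bigl(1+\bigl(w_k|z_i|/|x|\bigr)^{p_k}\Bigr),\qquad
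C(t)=(1+t^M)^2\prod_{i,k}\bigl(1+(t/\delta)^{p_k}\bigr)^2 .
$$
For any fixed $0<\theta<1$ we have $\sum_k\theta^{p_k}\to0$, because $k_0\to\infty$. Consequently
\begin{equation}\label{Ct}
C(t)=1+o(1)\quad\mbox{for }t\le\delta/2,\qquad
C(t)\le4(2/\delta)^{2sq}=e^{o(n)}\quad\mbox{for }t\le1,
\end{equation}
uniformly in $t$.

\paragraph{The norm of $H$.}
Expand the product in $H$. A term is specified by sets $J_1,\dots,J_s$ of values of $k$, and it equals
$$
|x|^{n-m}\prod_{i=1}^s\Bigl(|z_i|^{m_i}\prod_{k\in J_i}w_k^{p_k}\Bigr),\qquad m_i=\sum_{k\in J_i}p_k,\quad m=\sum_im_i\le sq .
$$
The partial sum of $m_i$ up to the index $k$ is at most $q_k$, so $m_i!\le\prod_{k\in J_i}q_k^{p_k}$. Also $(n-m)!\le n!\,M^{-m}$. Hence, for large $n$, the $L^2(\gamma)$ norm of this term is at most
$$
\sqrt{n!}\ \prod_i\prod_{k\in J_i}\Bigl((1-\delta)\sqrt{n/M}\Bigr)^{p_k}\le\sqrt{n!}\ \prod_i\prod_{k\in J_i}(1-\delta/2)^{p_k}.
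$$
By the triangle inequality,
\begin{equation}\label{normH}
\|H\|_{L^2(\gamma)}\le\sqrt{n!}\ \prod_{i,k}\bigl(1+(1-\delta/2)^{p_k}\bigr)=(1+o(1))\sqrt{n!}\,.
\end{equation}

\paragraph{The two regions.}
By (\ref{Ct}) and (\ref{normH}), the region $t\le\delta/2$ contributes at most $(1+o(1))\,n!$ to the integral in (\ref{halfspace}).

In the region $t>\delta/2$ we have $|y|^2>\eta|x|^2$ with $\eta=(\delta/2)^4$. The function $H$ does not depend on $y$, and integration over $y$ produces a factor at most $e^{-\eta|x|^2}$. This factor multiplies the squared norm of each term of $H$ by $(1+\eta)^{-(n-m+1)}\le(1+\eta)^{-M}$. So this region contributes at most $e^{o(n)}(1+\eta)^{-M}n!=o(n!)$. The lemma is proved.

\medskip

For the complex rings $\omega^jx+uz_i$, the product over a ring has modulus at most $|x|^p+(u|z_i|)^p$. Thus $|P|\le H$ everywhere, and (\ref{normH}) gives $\|P\|^2\le(1+o(1))\,n!$.

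\section{The factorial sum in Lemma \ref{two}}\label{appB}

For integers $l\ge0$ and $k\ge1$ put
$$
T_i=\frac{k\,(l+i)!\,(l+k-1-i)!}{l!\,(l+k)!}\,,\qquad0\le i\le k-1 .
$$
We show that $\sum_iT_i\le6$. We have $T_i=T_{k-1-i}$ and $T_0=k/(l+k)\le1$, which settles $k\le2$. Let $k\ge3$. For $i\le(k-1)/2$,
$$
\frac{T_i}{T_0}=\prod_{j=1}^i\frac{l+j}{l+k-1-i+j}\le\Bigl(\frac{l+i}{l+k-1}\Bigr)^i\le\kappa^i,\qquad
\kappa=1-\frac{k-1}{2(l+k-1)}\,.
$$
Therefore
$$
\sum_iT_i\le\frac{2T_0}{1-\kappa}=\frac{4k\,(l+k-1)}{(k-1)(l+k)}\le\frac{4k}{k-1}\le6 .
$$

\end{document}
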